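\documentclass[centertags,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\zz}{\text{$2$-$2$}}
\newcommand{\gen}[1]{\langle#1\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}

\title{The degrees of tame rational functions with alternating monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all triples $(p,g,n)$ such that the generic curve of genus $g$ in characteristic $p$ has a tame rational function of degree $n$ with monodromy group $A_n$. This completes a theorem of Bouw and Wewers. Contrary to their expectation, there is an infinite series of exceptions in characteristic $2$. We also show that for $p\neq2$ and $n\geq 3g+5$ such a function exists on every curve of genus $g\geq1$.
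\end{abstract}

\section{Introduction}

\subsection{}

Throughout, $k$ is an algebraically closed field, $p\geq0$ its characteristic and $k_0$ its prime field. Curves are smooth, projective and connected unless we say otherwise. A curve of genus $g$ over $k$ is \emph{generic} if it maps to the generic point of the coarse moduli space $\M_g$ over $k_0$. A rational function $f:X\to\PP^1$ of degree $n$ is \emph{tame} if it is separable and has no wild ramification. Its \emph{monodromy group} is the group of its Galois closure, viewed as a subgroup of $S_n$. Our main result is the following.

\begin{thm}\label{main}
Let $X$ be a generic curve of genus $g\geq0$ over $k$, and let $n\geq3$. There is a tame rational function of degree $n$ on $X$ with monodromy group $A_n$ if and only if $n\geq\max\,(g+3,2g+1)$ and none of the following holds:
\begin{enumerate}
\item[(a)] $p=2$, $g\geq3$ is odd and $n=2g+1$;
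\item[(b)] $p=2$ and $(g,n)=(0,4)$;
\item[(c)] $p=3$ and $(g,n)$ is one of $(0,3)$, $(0,4)$, $(0,5)$, $(0,6)$, $(1,4)$.
\end{enumerate}
\end{thm}

In characteristic $0$ this goes back to Fried--Klassen--Kopeliovich \cite{FKK} and Magaard--V\"olklein \cite{MV}. Bouw and Wewers \cite{BW} proved it for all $p\neq2,3$ and gave sufficient conditions for $p=2,3$. For $p=3$ they left nine pairs undecided. It turns out that $(0,6)$ does not occur and that the other eight do. For $p=2$ they left open the pair $(1,5)$ and two infinite series: $n=2g+2$ with $g\geq2$ even, and $n=2g+1$ with $g\geq3$ odd. They expected all of these to occur, and reduced this to finding a function of degree $5$ with five triple points on the generic curve of genus $1$ (\cite[\S3.3]{BW}, \cite[Problem 1.1]{BW2}). We show that no such function exists. The pair $(1,5)$ and the first series occur nevertheless, with a different ramification type, but the second series does not.

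We also determine exactly when all inertia groups can be generated by $3$-cycles, or all by double transpositions; see Theorem \ref{precise}.

Theorem \ref{main} becomes false if the word `generic' is omitted (Proposition \ref{char3}). With a larger bound on $n$, however, we can treat every curve.

\begin{thm}\label{every}
Every curve of genus $g\geq1$ over $k$ has a tame rational function of degree $n$ with monodromy group $A_n$, provided that
\begin{enumerate}
\item[(a)] $p\neq2$ and $n\geq3g+5$, or
\item[(b)] $p=0$ and $n\geq\frac94g+9$.
\end{enumerate}
\end{thm}

Artebani and Pirola \cite{AP} proved such a statement for $p=0$ and $n\geq12g+4$. By Theorem \ref{main} the bound cannot be lowered below $2g+1$. We do not claim that the bounds in Theorem \ref{every} are optimal.

\subsection{}

The existence part of Theorem \ref{main} uses the two induction steps of \cite{MV} and \cite{BW}, which we recall with proofs in \S\ref{ind}. What we add are new starting points. In odd characteristic most of them are built from covers whose group is the Klein four-group. In characteristic $2$ they are given by equations.

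The new non-existence statements come from two obstructions (\S\ref{obs}). In characteristic $2$ the ramification indices $e_x$ of any tame function on any curve $X$ satisfy
\[
   \sum_{x\in X}\frac{e_x^2-1}{8}\;\equiv\;a(X)\pmod 2,
\]
where $a(X)$ is the $a$-number. This is a relative of Serre's formula \cite{Serre} for complex covers with odd ramification, which relates the same sum to the parity of a theta characteristic and a lifting invariant. Our proof combines Mumford's method for theta characteristics \cite{Mumford} with the Frobenius map. In characteristic $3$ the obstruction comes from the triple cover of $A_6$.

Theorem \ref{every} is proved in \S\ref{all}. We take a simple cover $X\to\PP^1$ and make its monodromy even by adding rational components with the same branch points. We then join the components and smooth the result, keeping $X$ fixed.

\section{The induction steps}\label{ind}

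\subsection{Covers and their types}\label{types}

By a \emph{cover} we mean a finite tame map from a disjoint union of curves to $\PP^1$. A numbering of an unramified fiber makes its monodromy group a subgroup of $S_n$. This group is generated by the inertia groups. The \emph{type} of a cover lists the cycle types of the inertia generators, one for each branch point; $\zz$ stands for a double transposition. A cover is \emph{simple} if it has type $(2,\ldots,2)$, and \emph{even} if its monodromy group lies in $A_n$. For a connected cover of genus $g$ and degree $n$ we have
\begin{equation}\label{RH}
   \sum_x(e_x-1)\;=\;2(n+g-1).
\end{equation}

The connected covers of given degree, type and monodromy group, with $r$ ordered branch points, have a coarse moduli space $\HH$ of finite type over $k_0$. It is \'etale over the space of $r$-tuples of distinct points of $\PP^1$, see \cite{Fulton}, \cite{We1}. In particular, the existence of such a cover on a curve $X$ depends only on the image of $X$ in $\M_g$, and we are free to enlarge $k$. We say that $(g,n)$ \emph{occurs} with a given type if the generic curve of genus $g$ has a cover of this type, of degree $n$, with monodromy group $A_n$.

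\begin{lem}\label{bound}
If the generic curve of genus $g\geq1$ has an even cover of degree $n$ with $r$ branch points, then
\[
   \max\,(4,3g)\;\leq\;r\;\leq\;n+g-1.
\]
Equality on the right holds if and only if all branch points have type $3$ or $\zz$. In particular, $n\geq\max\,(g+3,2g+1)$.
\end{lem}

\begin{proof}
We may fix three branch points, so $r-3\geq\dim\M_g$. Each branch point contributes at least $2$ to the sum \eqref{RH}, with equality exactly for the two types named.
\end{proof}

\subsection{Patching}\label{patch}

Let $f_1,f_2$ be two covers of degree $n$. Number an unramified fiber of each, and let $G_1,G_2\subset S_n$ be the resulting monodromy groups. Gluing along these fibers gives a map $X_s\to Z_s$ of nodal curves, where $Z_s$ consists of two lines. The dual graph of $X_s$ has one vertex for each orbit of $G_1$, one for each orbit of $G_2$, and one edge for each letter.

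We use the following result (\cite{SGA1}, \cite[Theorem 3.1.1]{We2}; compare \cite[\S2.1]{BW}). Let $R$ be a complete noetherian local $k$-algebra with residue field $k$. Let $\Z$ be a deformation of $Z_s$ over $R$, with sections lifting the branch points. Then $X_s\to Z_s$ extends uniquely to a finite flat map $\X\to\Z$ which is tamely ramified along the sections and \'etale elsewhere. At a geometric point of $\Spec R$ where $\Z$ is smooth we obtain a cover whose type is the concatenation of the types of $f_1$ and $f_2$. Its monodromy group is $G=\gen{G_1,G_2}$, because the associated $G$-cover has a reduced and connected closed fiber.

To \emph{patch} $f_1$ and $f_2$ means to take $R=k[[t]]$, to smooth the node, and to pass to the geometric generic fiber. If $\tau\in S_n$ is a $3$-cycle or a double transposition, of order prime to $p$, then to patch with $\tau$ means to patch with the cover that has two branch points and group $\gen\tau$. All components of that cover are rational.

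\begin{lem}\label{generic}
Suppose that patching produces a connected curve $X'$. Then $X'$ is generic if $X_s$ becomes one of the following after contracting unstable rational components:
\begin{enumerate}
\item[(i)] a generic curve;
\item[(ii)] a rational curve with one node;
\item[(iii)] a curve $X/(x_1\sim x_2)$, where $(X;x_1,x_2)$ is a generic two-pointed curve of genus at least $1$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $X'$ has genus $g'\geq1$. Consider the closure of its moduli point in the irreducible variety $\bar\M_{g'}$ (\cite{DM}; for $g'=1$ this is the $j$-line). In case (i) the closure contains the generic point. In the other cases it is irreducible and contains a boundary divisor as well as an interior point.
\end{proof}

\subsection{Recognizing the alternating group}\label{groups}

Let $G\subset A_n$ be transitive. Call two letters \emph{linked} if they lie in the same orbit of the subgroup generated by the $3$-cycles of $G$. This subgroup is normal, so $G$ permutes the classes of linked letters. A transitive group generated by $3$-cycles is alternating. Hence \emph{$G=A_n$ as soon as one class has more than $n/2$ elements}. The same holds if $G$ is primitive and contains a $3$-cycle.

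If the supports of $\sigma,\tau\in G$ have exactly one letter $a$ in common, then $\sigma\tau\sigma^{-1}\tau^{-1}$ is a $3$-cycle on $a,\sigma(a),\tau(a)$. So these three letters are linked.

\subsection{Raising the degree and the genus}

The next proposition restates \cite[\S\S2.3, 2.4]{BW}, keeping track of types. The argument for (b) is due to \cite{MV}, with the improvement of \cite{BW} in genus $1$.

\begin{prop}\label{steps}
Let $c$ be the cycle type $3$ (with $p\neq3$) or $\zz$ (with $p\neq2$). Suppose that $n\geq3$ and that $(g,n)$ occurs with a type $C$ of length $r$.
\begin{enumerate}
\item[(a)] The pair $(g,n+2)$ occurs with type $(C,c,c)$.
\item[(b)] If $g\leq1$ or $r>3g$, then $(g+1,n+1)$ occurs with type $(C,c,c)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $f:X\to\PP^1$ be the given cover. For (a), add two trivial sheets and patch with $(n,n+1,n+2)$ or $(n-1,n+1)(n,n+2)$. The group is $A_{n+2}$ by \S\ref{groups}, and Lemma \ref{generic} (i) applies.

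For (b), choose two points $x_1,x_2$ in an unramified fiber and give them the numbers $1,2$. Add one trivial sheet and patch with $(1,2,n+1)$ or $(1,2)(3,n+1)$. The group is $A_{n+1}$, and $X_s$ contracts to $X/(x_1\sim x_2)$. This settles the case $g=0$. For $g\geq1$ we must arrange that $(X;x_1,x_2)$ is generic.

Let $S_f\subset X\times X$ be the set of pairs of distinct points in a common unramified fiber. By Lemma \ref{bound} we have $n\geq4$, so $A_n$ is doubly transitive and $S_f$ is irreducible. If $g=1$, the map $(x_1,x_2)\mapsto x_1-x_2$ from $S_f$ to the Jacobian is not constant, because a fiber has more than two points. So a generic point of $S_f$ will do.

If $g\geq2$, the fiber of $\HH\to\M_g$ over $X$ has dimension at least $r-3g+3\geq4$. Hence the covers $f'$ on $X$ with the same type and group as $f$ form a constructible subset of $\Hom(X,\PP^1)$ with infinitely many $\PGL_2$-orbits. The curve $S_{f'}$ determines the orbit of $f'$. Therefore the union of these curves is dense in $X\times X$. After enlarging $k$, one of them passes through a generic pair $(x_1,x_2)$, and we replace $f$ by the corresponding $f'$.
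\end{proof}

\section{Two obstructions}\label{obs}

\subsection{Characteristic $2$}

Let $p=2$. The $a$-number $a(X)$ of a curve $X$ is the dimension of the space of regular differentials of the form $du$, with $u\in k(X)$. It vanishes if and only if $X$ is ordinary. The generic curve of each genus is ordinary, see e.g.\ \cite{FvdG}.

\begin{thm}\label{parity}
For every tame rational function $f:X\to\PP^1$ in characteristic $2$,
\[
   \sum_{x\in X}\frac{e_x^2-1}{8}\;\equiv\;a(X)\pmod2.
\]
\end{thm}

In particular, a cover of degree $5$ and type $(3,3,3,3,3)$ can exist only on the supersingular elliptic curve. This answers \cite[Problem 1.1]{BW2} in the negative.

For the proof, let $W$ be a finite-dimensional vector space over $K=k(\PP^1)$, with a quadratic form $q$ whose polar form is nondegenerate. A \emph{unimodular lattice} is a vector bundle $\Lambda$ on $\PP^1$, with generic fiber $W$, which is its own dual for the polar form and satisfies $q(\Lambda)\subset\OO$. The following lemma is a variant of the argument of \cite{Mumford}.

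\begin{lem}\label{lattice}
Let $\Lambda,\Lambda'$ be unimodular lattices, and let $\ell$ be the length of $\Lambda/(\Lambda\cap\Lambda')$. Then $h^0(\Lambda(-1))+h^0(\Lambda'(-1))\equiv\ell\pmod2$.
\end{lem}

\begin{proof}
Put $P=(\Lambda+\Lambda')(-1)$ and $Q=(\Lambda\cap\Lambda')(-1)$. Identify $\OO(-2)$ with $\Omega_{\PP^1}$. Then $q$ maps sections of $P$ to rational differentials, and $Q$ is the Serre dual of $P$. The sum of the residues of $q$ is a well defined quadratic form $\bar q$ on $U=H^0(P/Q)$, with nondegenerate polar form $\gen{\,,\,}$. We have $U=A\oplus A'$, where $A$ and $A'$ come from $\Lambda$ and $\Lambda'$. The form $\bar q$ vanishes on both summands, so both have dimension $\ell$.

Let $C\subset U$ be the image of $H^0(P)$. By the residue theorem, $\bar q$ vanishes on $C$. Since $\deg\Lambda=0$, Serre duality gives
\[
  \dim C=h^0(P)-h^0(Q)=\chi(P)=\chi(\Lambda(-1))+\ell=\ell.
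\]
Hence $C=C^\perp$. For $c_i=a_i+a_i'\in C$, with $a_i\in A$ and $a_i'\in A'$, set $\beta(c_1,c_2)=\gen{a_1,c_2}$. This form on $C$ is alternating, as $\beta(c,c)=\bar q(c)=0$. An element $c_1$ is in its kernel if and only if $a_1\in C^\perp=C$. So the kernel is $(C\cap A)\oplus(C\cap A')$, which has dimension $h^0(\Lambda(-1))+h^0(\Lambda'(-1))-2h^0(Q)$. The lemma follows because $\beta$ has even rank.
\end{proof}

\begin{proof}[Proof of Theorem \ref{parity}]
Write $e_x=2m_x+1$, and put $D=\sum m_x\,x$ and $L=f_*\OO_X(D)$. Every element of $k(X)$ has the form $s_0^2+s^2f$, so the exact differentials are the forms $s^2df$. The divisor of $df$ is $2(D-f^*\infty)$. It follows that $a(X)=h^0(L(-1))$.

Adding a trivial sheet to $f$ changes neither $h^0(L(-1))$ nor the sum in the theorem. So we may assume that the degree is odd. Let $F$ be the \'etale $K$-algebra of rational functions on the source, and let $W\subset F$ be the kernel of the trace. Then $F=K\oplus W$, orthogonally for the trace form. For $u\in W$ let $q(u)$ be the second elementary symmetric function of the conjugates of $u$. The polar form of $q$ on $W$ is $\Tr(uv)$.

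The different of $f$ is $2D$, so $L$ is self-dual for the trace form. As $1\in L$ and $\Tr(1)=1$, we have $L=\OO\oplus\Lambda$, where $\Lambda=L\cap W$ is self-dual. At any point of $\PP^1$ the conjugates of a local section $u$ of $L$ have valuation $>-1/2$, because $m_x/e_x<1/2$. The valuation of $q(u)$ is therefore $>-1$, so $q(u)$ is regular. Thus $\Lambda$ is a unimodular lattice, and $h^0(\Lambda(-1))=a(X)$.

Let $L'=\OO\oplus\Lambda'$ be the $\OO$-module spanned by the squares of the local sections of $L$. Since $F$ is \'etale, the squares of a basis of $W$ form a basis of $W$. Hence $\Lambda'$ is isomorphic to the Frobenius pullback of $\Lambda$. It is unimodular, since $q(u^2)=q(u)^2$ and $\Tr(u^2v^2)=\Tr(uv)^2$. It is a direct sum of line bundles of even degree, so $h^0(\Lambda'(-1))$ is even. By Lemma \ref{lattice}, $a(X)$ has the same parity as the length of $L/(L\cap L')$.

We compute this length in the completion at a point $x$ with $e_x=e=2m+1$. Choose a parameter $z$ such that $z^e$ is a parameter on $\PP^1$. Over $k[[z^e]]$, the module $L$ has the basis $z^i$ and $L'$ has the basis $z^{2i}$, where $|i|\leq m$. For $2i>m$ we have $z^{2i}=z^e\cdot z^{2i-e}$ with $|2i-e|\leq m$, and such an $i$ contributes $1$ to the length. The other $i$ contribute nothing. So $x$ contributes $\lceil m/2\rceil$, which is congruent modulo $2$ to $m(m+1)/2=(e^2-1)/8$.
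\end{proof}

\subsection{Characteristic $3$}

\begin{prop}\label{char3}
Let $p=3$, and let $f:X\to\PP^1$ be a cover of degree $6$ with monodromy group $A_6$. Then $X$ has a connected \'etale cyclic covering of degree $3$. In particular, $X$ is neither $\PP^1$ nor a supersingular elliptic curve.
\end{prop}

\begin{proof}
By Schur \cite{Schur}, there is a nonsplit central extension $\tilde G$ of $A_6$ by $\ZZ/3$, while every central extension of $A_5$ by $\ZZ/3$ splits. We lift the monodromy to $\tilde G$ by the usual Artin--Schreier argument.

Let $U\subset\PP^1$ be the complement of the branch locus, and choose a coordinate $z$ with $\infty\in U$. As $U$ is affine, $H^2(\pi_1(U),\ZZ/3)\subset H^2(U,\ZZ/3)=0$. So the monodromy $\rho:\pi_1(U)\to A_6$ lifts to $\tilde\rho:\pi_1(U)\to\tilde G$. Let $I_b$ be the absolute Galois group of $k((z-b))$, for a branch point $b$. The group $\rho(I_b)$ has order prime to $3$, so its inverse image in $\tilde G$ is $\rho(I_b)\times\ZZ/3$. The second component of $\tilde\rho|_{I_b}$ is given by an equation $y^3-y=w_b$, where $w_b$ is a polynomial in $1/(z-b)$. Divide $\tilde\rho$ by the character of $\pi_1(U)$ defined by $y^3-y=\sum_bw_b$. The new lift is tame. It is surjective because the extension does not split.

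We obtain a connected tame $\tilde G$-Galois cover $\tilde Y\to\PP^1$ with $X=\tilde Y/(A_5\times\ZZ/3)$. The covering $\tilde Y/A_5\to X$ is cyclic of degree $3$ and tame, hence \'etale.
\end{proof}

\section{The main result}

\subsection{Starting points for $p\neq2$}

\begin{prop}\label{baseodd}
Let $p\neq2$. The pairs $(1,5)$, $(1,6)$, $(2,5)$, $(0,7)$ and $(0,8)$ occur with type $(\zz,\ldots,\zz)$. So does $(0,6)$ if $p\neq3$.
\end{prop}

\begin{proof}
The function $x^2+x^{-2}$ is a Galois cover with three branch points whose group is the Klein four-group. Taking unions of its quotients, we get for every Klein four-group $V\subset S_n$ a cover with group $V$, three branch points and rational components. We denote this cover by $V$ as well. Let $V_0=\gen{(12)(34),(13)(24)}$.

\emph{The pair $(1,5)$.} Patch $V_0$ with $(12)(35)$. (In characteristic $0$ these branch cycles are used in \cite{MV}.) The group is a subgroup of $A_5$ of order divisible by $20$, hence $A_5$. The curve $X_s$ has rational components and its dual graph has one cycle. So Lemma \ref{generic} (ii) applies.

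\emph{The pair $(1,6)$.} Patch $V_0$ with $\gen{(12)(35),(12)(46)}$. The group is transitive and contains the previous $A_5$, so it is $A_6$. The dual graph has six vertices and six edges, and Lemma \ref{generic} (ii) applies again.

\emph{The pair $(2,5)$.} Let $E$ be a generic elliptic curve and $\epsilon\in E$ a point of order $2$. The quotient by the maps $x\mapsto-x$ and $x\mapsto x+\epsilon$ is a cover $E\to\PP^1$ with group $V_0$ and four branch points. After enlarging $k$, choose a generic point $x$ of $E$. Give the points $x,-x,x+\epsilon,-x+\epsilon$ the numbers $1,2,3,4$, add a trivial sheet, and patch with $(12)(35)$. The group is $A_5$, and $X_s$ contracts to $E/(x\sim-x)$. The difference $2x$ is a generic point of $E$, so Lemma \ref{generic} (iii) applies.

In the remaining cases the genus is $0$ by \eqref{RH}, and only the group has to be checked.

\emph{The pair $(0,7)$.} Patch $V_0$ with $\gen{(45)(67),(46)(57)}$. The supports of the two groups meet only in the letter $4$. By \S\ref{groups}, all letters are linked.

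\emph{The pair $(0,8)$.} Patch $V_0$ with $(15)(26)$, and the result with $(37)(58)$. The group is transitive. The commutators of $(37)(58)$ with $V_0$ link the five letters $1,2,3,4,7$.

\emph{The pair $(0,6)$, for $p\neq2,3$.} Here we use patching at a branch point \cite[\S2.1]{BW}. Two tame Galois covers with groups $G_1,G_2\subset S_n$ can be glued at points with mutually inverse canonical inertia generators. The smoothing has group $\gen{G_1,G_2}$ and retains exactly the other branch points.

The elements $(12)(56)$, $(13)(56)$, $(12)(34)$ generate a group $G_1\cong S_4$. The elements $(12)(45)$, $(23)(45)$ generate a group $G_2\cong S_3$. In both cases the product of the generators is a $3$-cycle, and the group has order prime to $p$. So there are covers with these groups, of types $(\zz,\zz,\zz,3)$ and $(\zz,\zz,3)$. In each group all $3$-cycles are conjugate, so we can glue at points with canonical generators $(123)$ and $(132)$. The group $\gen{G_1,G_2}$ is transitive and contains $A_4$, hence is $A_6$.
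\end{proof}

\subsection{Starting points for $p=2$}

\begin{prop}\label{basetwo}
Let $p=2$. The pairs $(0,6)$ and $(1,5)$ occur with type $(5,3,3,3)$.
\end{prop}

\begin{proof}
In both cases the different has degree $10$. It is therefore enough to find a function with a pole of order $5$ and three further points of index at least $3$, in distinct fibers. The type is then $(5,3,3,3)$. The monodromy group is primitive because of the $5$-cycle, and hence alternating.

For $(0,6)$ take $f=x^5+x^2+x^{-1}$. We have
\[
  f+1=\frac{(x+1)^3(x^3+x^2+1)}{x},\qquad f(\zeta x)=\zeta^2f(x)\quad\text{for }\zeta^3=1.
\]
So the three cube roots of unity are points of index $3$ with distinct images.

For $(1,5)$ let $\gamma\neq0$ and take
\[
   E:\ y^2+xy=x^3+\gamma x^2+\gamma x,\qquad f=(x+1)y+x^2.
\]
The curve $E$ has $j$-invariant $\gamma^{-2}$, so it is generic if $\gamma$ is transcendental. The function $f$ has a single pole, of order $5$. The polynomial $x^3+\gamma x+\gamma$ has three distinct roots $\xi$, all different from $0$ and $1$. For each of them the norm of $f+\xi^3$ to $k(x)$ is
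\[
  x^5+\gamma x^4+\gamma x^3+\gamma\xi x^2+\gamma\xi x+\xi^6
  \;=\;(x+\xi)^3\bigl(x^2+(\gamma+\xi)x+\xi^3\bigr).
\]
The values of $f$ at the two points with $x=\xi$ differ by $\xi(\xi+1)\neq0$. So $f+\xi^3$ vanishes to order at least $3$ at one of them. The three points found in this way lie in distinct fibers, since $\deg f=5$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We first prove a statement with prescribed types. The existence in (a) and in most cases of (b) is already in \cite[\S3.2]{BW}.

\begin{thm}\label{precise}
Let $n\geq\max\,(g+3,2g+1)$.
\begin{enumerate}
\item[(a)] The pair $(g,n)$ occurs with type $(3,\ldots,3)$ if and only if either $p\neq2,3$, or $p=2$ and $n+g$ is odd.
\item[(b)] It occurs with type $(\zz,\ldots,\zz)$ if and only if $p\neq2$, $n\geq5$, $(g,n)\neq(0,5)$ and $(p,g,n)\neq(3,0,6)$.
\item[(c)] If $p=2$, $n+g$ is even, $n\geq2g+2$ and $(g,n)\neq(0,4)$, then it occurs with type $(5,3,\ldots,3)$.
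\end{enumerate}
\end{thm}

\begin{proof}
We begin with existence. A cover of the required kind for $(g-1,n-1)$ has $n+g-3$ branch points in cases (a) and (b), and $n+g-4$ in case (c). This number exceeds $3(g-1)$. So Proposition \ref{steps} (b) leads from $(g-1,n-1)$ to $(g,n)$, and we only need a starting point for each value of $m=n-g$.

In (a) we start from $(0,m)$. By Proposition \ref{steps} (a) it suffices to treat $m=3$ and, if $p\neq2$, also $m=4$. As in \cite{BW}, we take $x^3$ and $x^3(x-2)/(1-2x)$.

In (b), the starting points for $m=3,4,5$ are $(2,5)$, $(1,5)$ and $(1,6)$. For $m=6$ we have $(0,6)$ if $p\neq3$, and in any case we obtain $(1,7)$ from $(1,5)$ by Proposition \ref{steps} (a). For $m\geq7$ we obtain $(0,m)$ from $(0,7)$ or $(0,8)$. Thus Proposition \ref{baseodd} covers all cases.

In (c) the number $m$ is even. For $m=4$ we start from $(1,5)$, and for $m\geq6$ we obtain $(0,m)$ from $(0,6)$. Both are given by Proposition \ref{basetwo}.

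We turn to necessity. Tameness excludes $p=3$ in (a) and $p=2$ in (b). A cover of type $(3,\ldots,3)$ has $n+g-1$ ramification points. If $p=2$, this number is even by Theorem \ref{parity}. In (b), the groups $A_3$ and $A_4$ are not generated by double transpositions. For $(g,n)=(0,5)$ there would be four branch points, so the Galois closure would have genus $1$. But a finite group of automorphisms of a curve of genus $1$ is solvable. Finally, $(p,g,n)=(3,0,6)$ is excluded by Proposition \ref{char3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The inequality is necessary by Lemma \ref{bound}. If it holds, Theorem \ref{precise} gives existence in all cases other than the listed ones. It remains to exclude these.

Let $p=2$. If $g\geq3$ is odd and $n=2g+1$, then Lemma \ref{bound} forces the type $(3,\ldots,3)$. This type is also forced for $(0,4)$, since the nontrivial elements of odd order in $A_4$ are $3$-cycles. In both cases $n+g$ is even, contrary to Theorem \ref{precise} (a).

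Let $p=3$. The groups $A_3$ and $A_4$ are not generated by elements of order prime to $3$. For $(0,5)$, the types allowed by \eqref{RH} are $(5,5)$, $(5,\zz,\zz)$ and $(\zz,\zz,\zz,\zz)$; compare \cite[\S3.1]{BW}. An $A_5$-Galois cover of one of the first two types would have negative genus. The third type is excluded by Theorem \ref{precise} (b). The pair $(0,6)$ is excluded by Proposition \ref{char3}.
\end{proof}

In characteristic $2$ every tame cover is even, and neither Lemma \ref{bound} nor Theorem \ref{parity} requires more than that. So we have also proved the following.

\begin{cor}
In characteristic $2$, the least degree of a tame rational function on the generic curve of genus $g\geq1$ is $2g+1$ if $g$ is even, and $2g+2$ if $g$ is odd.
\end{cor}

\section{Arbitrary curves}\label{all}

In this section $p\neq2$, and $X$ is any curve of genus $g\geq1$. Moduli spaces are taken over $k$.

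\subsection{Making a cover even}

\begin{prop}\label{double}
Let $\pi:X\to\PP^1$ be a cover of degree $d$ with $r$ branch points, of which $b$ have type $2$ and the others have type $3$. Assume:
\begin{enumerate}
\item[(i)] the fiber of $\HH\to\M_g$ through $\pi$ has dimension $r-\dim\M_g$ at $\pi$;
\item[(ii)] the branch points of type $2$ can be divided into four sets $B_1,\ldots,B_4$, possibly empty, such that $B_i$ is the branch locus of a simple cover $\phi_i:\PP^1\to\PP^1$.
\end{enumerate}
Then $X$ has a cover of degree $n$ with monodromy group $A_n$ for every $n\geq d+b/2+4$.
\end{prop}

\begin{proof}
The degree of $\phi_i$ is $|B_i|/2+1$. Let $f_1$ be the disjoint union of $\pi,\phi_1,\ldots,\phi_4$ and of $n-d-b/2-4$ trivial sheets. This is an even cover of degree $n$ with the same branch points as $\pi$. Its group $G_1$ has $m\geq5$ orbits $\Omega_0,\ldots,\Omega_{m-1}$, where $\Omega_0$ belongs to $X$. Choose a letter $s_i$ in each $\Omega_i$, and let $S=\{s_0,\ldots,s_{m-1}\}$.

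There is a cover $\PP^1\to\PP^1$ of degree $m$ and type $(\zz,\ldots,\zz)$ with primitive monodromy group. For $m\geq7$ this is Theorem \ref{precise} (b). For $m=6$, take the cover for $(1,5)$ in Proposition \ref{baseodd} and let $A_5$ act transitively on six letters. For $m=5$, divide an \'etale isogeny of elliptic curves of degree $5$ by $\pm1$, as in \cite[\S3.1]{BW}. Adding trivial sheets, we get a cover $f_2$ of degree $n$ whose group $G_2$ is primitive on $S$ and fixes all other letters.

The group $G=\gen{G_1,G_2}\subset A_n$ is transitive, and we claim that $G=A_n$. Choose an inertia generator $\sigma\in G_1$ which moves $s_0$. Its support lies in $\Omega_0\cup\Omega_i$ for some $i\geq1$. The action of $G_2$ on $S$ is primitive and not regular, so distinct letters have distinct stabilizers. Hence some $\tau\in G_2$ fixes $s_i$ and moves $s_0$. By \S\ref{groups}, $s_0$ is linked to $\tau(s_0)$. By primitivity, $S$ lies in a single class of linked letters. This class is preserved by $G_2$. It is also preserved by every inertia generator of $G_1$, since each of them fixes a letter of $S$. So it contains all letters, which proves the claim.

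Now apply \S\ref{patch} to $f_1,f_2$ over $R=k[[u_1,\ldots,u_r,t]]$. Here the $u_i$ move the branch points of $f_1$ independently, and $t$ smooths the node. The closed fiber of $\X$ is $X$ with trees of rational curves attached. Contracting them gives a morphism $\Spec R\to\M_g$. Its fiber $F$ over $[X]$ has dimension at least $r+1-\dim\M_g$. Over $t=0$, the contracted family is the source of the universal deformation of $\pi$. So by (i), $F\cap\{t=0\}$ has dimension only $r-\dim\M_g$. Hence $F$ has a point with $t\neq0$. There we obtain a cover with group $A_n$ whose source is a base extension of $X$. By \S\ref{types}, such a cover exists over $k$.
\end{proof}

\subsection{Proof of Theorem \ref{every} (a)}

For $p\neq2$, every curve of genus $g\geq0$ has a simple cover of each degree $\geq g+1$ \cite[Proposition 8.1]{Fulton}. Let $\pi:X\to\PP^1$ be one of degree $g+1$, with ramification points $x_1,\ldots,x_{4g}$ and finite branch points. Put $N=\pi^*T_{\PP^1}$. Line bundles of degree $2g+2$ are nonspecial. So the scheme of maps $X\to\PP^1$ of degree $g+1$ is smooth of dimension $g+3$, with tangent space $H^0(N)$ at $\pi$. The fiber of $\HH\to\M_g$ over $X$ therefore has dimension $g+3-\dim\Aut X=4g-\dim\M_g$. Thus every simple cover of degree $g+1$ on $X$ satisfies (i).

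For $I\subset\{1,\ldots,4g\}$ put $D_I=\sum_{i\in I}x_i$ and $\rho(I)=h^0(N)-h^0(N(-D_I))$. This is the rank of the evaluations at the points $x_i$, $i\in I$, as linear forms on $H^0(N)$. If $h^0(N(-D_I))=0$, then $\rho(I)=g+3$. If $h^1(N(-D_I))=0$, then $\rho(I)=|I|$. Otherwise Clifford's theorem gives $\rho(I)\geq|I|/2+1$. In all cases,
\begin{equation}\label{rank}
  \rho(I)\;\geq\;\min\,(|I|/2,\;g+3).
\end{equation}
Let $(b_1,\ldots,b_4)$ be $(g,g,g,g)$ if $g$ is even, and $(g+1,g+1,g-1,g-1)$ if $g$ is odd. Each $\rho_\nu=\min(\rho,b_\nu)$ is the rank function of a matroid, and
\[
   |I|\;\leq\;\rho_1(I)+\cdots+\rho_4(I)\qquad\text{for all }I.
\]
Indeed, if $\rho(I)\geq b_1$, the right side is $4g$. If not, it is at least $2\rho(I)$, and \eqref{rank} applies. The matroid partition theorem \cite{EF} states that under this condition the ground set is a disjoint union of sets $I_\nu$ with $\rho_\nu(I_\nu)=|I_\nu|$. As $\sum b_\nu=4g$, it follows that $|I_\nu|=\rho(I_\nu)=b_\nu$.

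The branch points define elements of the completed local ring of $\Hom(X,\PP^1)$ at $\pi$. Since $p\neq2$, the $x_i$ are nondegenerate critical points, and the differential of the $i$th branch point is the evaluation at $x_i$. So for each $\nu$ the branch points indexed by $I_\nu$ have independent differentials. In particular they are algebraically independent over $k$.

Replace $\pi$ by the corresponding cover over the algebraic closure of the fraction field of this ring. The numbers $b_\nu$ are even. The Hurwitz space of simple covers of genus $0$ with $b_\nu$ branch points is nonempty and \'etale over the configuration space. So any $b_\nu$ algebraically independent points are the branch locus of such a cover, and (ii) holds. Proposition \ref{double} now applies to all $n\geq(g+1)+2g+4$. \qed

\subsection{Proof of Theorem \ref{every} (b)}

We may assume that $k=\CC$ and, by part (a), that $g\geq6$. We want to start from a map of minimal degree, which need not satisfy (i). We correct this by gluing in a rational function with triple points. The use of rational tails to gain parameters is familiar from \cite{GHS}, and functions with square derivative like the one below were used by Mestre \cite{Mestre}.

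\begin{lem}\label{tail}
Let $j\geq2$. There is a point $v^0\in\CC^j$ with $v^0_1=\cdots=v^0_{j-2}=0$ and, for $v$ near $v^0$, a holomorphic family of rational functions of degree $j+1$ and type $(3,\ldots,3)$ whose expansions at infinity are
\[
  \phi_v(w)=w+\sum_{i\geq1}\gamma_i(v)\,w^{-i},\qquad\text{with }\gamma_i(v)=v_i\text{ for }i\leq j.
\]
\end{lem}

\begin{proof}
Put $\lambda=-(j+1)/(j-1)$ and
\[
  \phi=w-\frac{4j}{(j-1)^2}\cdot\frac{w}{w^j-1},\qquad\text{so that}\qquad
  \phi'=\Bigl(\frac{w^j-\lambda}{w^j-1}\Bigr)^2.
\]
The $j$ roots of $w^j=\lambda$ are triple points, with distinct images $-\lambda w$. The coefficients $\gamma_1,\ldots,\gamma_{j-2}$ of $\phi$ vanish.

The functions $w+O(1/w)$ of degree $j+1$ form a manifold of dimension $2j$. Its tangent vectors at $\phi$ are the functions $\delta=A(w)/(w^j-1)^2$ with $\deg A<2j$. The persistence of the triple points is expressed by $j$ equations, whose differentials are the values of $\delta'$ at these points. It suffices to show that these equations and $\gamma_1,\ldots,\gamma_j$ are local coordinates. If $\delta$ is killed by all $2j$ differentials, then $\deg A<j$, and $wA'-(j+1)A$ vanishes at the $j$ roots of $w^j=\lambda$. Hence $A=0$.
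\end{proof}

\begin{prop}\label{graft}
Let $\pi:X\to\PP^1$ be any cover of degree $d$. Put $N=\pi^*T_{\PP^1}$, $b=2d+2g-2$ and $j=h^1(N)+2$. Then $X$ has a cover of degree $d+j$, with $b$ branch points of type $2$ and $j$ of type $3$, which satisfies condition (i) of Proposition \ref{double}.
\end{prop}

\begin{proof}
In characteristic $0$ we have $h^1(M(ax))=\max(h^1(M)-a,0)$ for a line bundle $M$, an integer $a\geq0$ and a general point $x$. So we can choose $x$, in an unramified fiber, such that
\begin{equation}\label{vanish}
   H^1(N((j-2)x))=0,\qquad H^1(N(jx-y-y'))=0
\end{equation}
for all ramification points $y,y'$, equal or not. Choose the coordinate $z$ on $\PP^1$ so that $\pi(x)=0$ and all branch points satisfy $2<|z|<\infty$. We also use $z$ as a coordinate near $x$.

\emph{A family of curves.} Near a ramification point $y$ write $\pi=\pi(y)+\eta^e$. Replace this by $\pi(y)+\eta^e+u_y(\eta)$, where $u_y$ is a small polynomial of degree at most $e-2$. We get covers $\pi_u:X_u\to\PP^1$ depending on $u=(u_y)\in\CC^b$, unchanged over $|z|<2$. Next remove a disc around $x$, and glue in the disc $|w|\leq1$ by $z=\psi(w)$, where
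\[
  \psi(w)=w+\sum_{i=1}^jc_iw^{-i}+s\sum_{i>j}t^{i-j-1}\gamma_i(v)w^{-i}.
\]
For small $u,c,s,t,v-v^0$ this defines a holomorphic map $\Psi(u,c,s,t,v)$ to the Kuranishi space $(\CC^{3g-3},0)$ of $X$. For $s=0$ it does not depend on $(t,v)$. Its derivative in $(u,c)$ at the origin is the coboundary map
\[
  \partial:\ H^0(N(jx)/T_X)\longrightarrow H^1(T_X),
\]
where $T_X\subset N$ via $d\pi$.

By \eqref{vanish}, $\partial$ is already surjective in the variables $u,c_1,\ldots,c_{j-2}$. By the implicit function theorem, $\Psi=0$ has a solution $u=U$, $c_i=C_i$ ($i\leq j-2$), where $U$ and the $C_i$ are holomorphic functions of $(c_{j-1},c_j,s,t,v)$ which vanish for $c_{j-1}=c_j=s=0$.

\emph{Covers with source $X$.} Now set $s=t^{j+2}$ and $c_i=t^{i+1}v_i$ for all $i\leq j$. Then $\psi(w)=t\phi_v(w/t)$. For small $t\neq0$, this function extends $\pi_u$ over the new disc. The result is a cover of degree $d+j$, with $j$ new branch points of type $3$ near $0$. Each $C_i$ becomes divisible by $t^j$. So for $i\leq j-2$ the equation $c_i=C_i$ takes the form $v_i=t\,E_i(t,v)$, with $E_i$ holomorphic. These equations have a solution $v(t)$ tending to $v^0$.

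For fixed small $t\neq0$, regard $\Psi$ as a function $\Psi_t$ of $(u,c)$, with $v_i=t^{-i-1}c_i$. We have found a zero $P_t$ of $\Psi_t$, and $P_t\to0$ as $t\to0$. The derivative of $\Psi$ in $v$ is divisible by $s=t^{j+2}$, so the derivative of $\Psi_t$ at $P_t$ converges to $\partial$. Therefore $\Psi_t$ is a submersion near $P_t$. Let $F_t$ be the germ of its zero set at $P_t$. The tangent space of $F_t$ converges to $\ker\partial$, which is the image of $H^0(N(jx))$.

\emph{Simplicity.} We claim that, for small $t$, the cover $\pi_u$ is simple at a general point of $F_t$. Suppose that this fails for a sequence $t\to0$. At a general point of $F_t$ the critical points vary holomorphically. There, either a degenerate critical point $\eta_0$ persists, or two critical points $\eta_1,\eta_2$ keep the same image. Differentiating, we see that all tangent vectors to $F_t$ satisfy a relation
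\[
   \frac{d\dot u_y}{d\eta}(\eta_0)=0\qquad\text{or}\qquad\dot u_y(\eta_1)=\dot u_{y'}(\eta_2).
\]
Choose the general points close to $P_t$, and let $t\to0$ along a subsequence, dividing by $\eta_1-\eta_2$ if $y=y'$. In the limit the sections of $N(jx)$ satisfy a nontrivial linear relation on $2y$ or on $y+y'$. This contradicts \eqref{vanish}.

So a general point of $F_t$ gives a cover on $X$ of the required type. The covers with nearby parameters $(u,c)$ have the same type, and $\Psi_t$ is a submersion. Hence the Hurwitz space maps submersively to the Kuranishi space at this cover, which proves (i).
\end{proof}

By Riemann's existence theorem, condition (ii) holds with $B_2,B_3,B_4$ empty. So Propositions \ref{double} and \ref{graft} give a cover of $X$ with group $A_n$ for every
\begin{equation}\label{final}
   n\;\geq\;(d+j)+(d+g-1)+4\;=\;2g+4+h^0(N).
\end{equation}
Take $\pi$ of minimal degree, so that $d\leq(g+3)/2$. If $h^1(N)\leq1$, then $h^0(N)\leq5$ by Riemann--Roch. Otherwise $N$ contributes to the Clifford index of $X$, which is at least $d-3$ by Coppens--Martens \cite{CM}. Then $2d-2h^0(N)+2\geq d-3$, so $h^0(N)\leq(g+13)/4$. In both cases $h^0(N)\leq g/4+5$, and Theorem \ref{every} (b) follows. \qed

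\subsection{Open problems}

For the generic curve no case is left open. For arbitrary curves we do not know whether a bound $n\geq2g+c$, with an absolute constant $c$, is enough. By \eqref{final} it is enough for any class of complex curves having pencils with $h^0(N)$ bounded. For instance, $n\geq2g+7$ suffices for hyperelliptic curves of genus $g\geq6$.

In characteristic $2$ every curve has a tame rational function, by Sugiyama and Yasuda \cite{SY}. The method of \S\ref{all} does not apply there, because transpositions cannot generate tame inertia groups.

\end{document}
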